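\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=25cm,textwidth=16cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\B{\{0,1\}}
\def\sgn{\operatorname{sgn}}
\def\sign{\operatorname{sign}}
\def\fr{\nu^+_*}

\title{Fixed points and fractional packings of positive cycles\\ in Boolean networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean network has at most $2^{\tau^+}$ fixed points, where $\tau^+$ is the least number of vertices meeting all the positive cycles of its interaction graph. We prove that $\tau^+=O(k\log k\log\log k)$, where $k$ is the fractional packing number of positive cycles. Equivalently, Seymour's 1995 theorem on directed cycles holds, with the same order of magnitude, for even directed cycles. The bound is optimal up to the factor $\log\log k$, and no polynomial bound seems to have been known. The proof gives a deterministic polynomial-time algorithm that approximates $\tau^+$, or the minimum transversal of even directed cycles, within a factor $O(\log\tau^+\log\log\tau^+)$. It also shows that a network with $n$ components and no positive cycle shorter than $g$ has at most $2^{O((n/g)\log n\log\log n)}$ fixed points and asynchronous attractors. The classical coding bound gives only $2^{n-o(n)}$ when $g=o(n)$.
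\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A map $f:\B^n\to\B^n$ is called a \emph{Boolean network} with $n$ components. Its fixed points represent the stable states of a gene network \cite{TA90}, and their number measures the information carried by a network code \cite{GR11}. The {\bf interaction graph} of $f$ is a signed digraph $G$ on $\{1,\dots,n\}$. It has a positive arc $uv$ if raising $x_u$ raises $f_v(x)$ at some state $x$, and a negative arc $uv$ if raising $x_u$ lowers $f_v(x)$ at some state. Both arcs may be present. A directed path or cycle is \emph{positive} if it has an even number of negative arcs, and \emph{negative} otherwise.

\medskip
Two classical bounds on the number of fixed points can be read from $G$. A \emph{positive feedback vertex set} is a set of vertices meeting every positive cycle. Let $\tau^+$ be the least size of such a set, and let $g^+$ be the length of a shortest positive cycle. Let $A(n,d)$ be the largest size of a binary code of length $n$ and distance $d$.

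\begin{theorem}[\cite{A08}; see also \cite{GRR15,R18}]\label{thm:classic}
$f$ has at most $\min(2^{\tau^+},A(n,g^+))$ fixed points.
\end{theorem}

The bound $2^{\tau^+}$ also holds for the number of \emph{asynchronous attractors} \cite{R09}. These are the terminal strong components of the digraph on $\B^n$ in which a step from $x$ flips one coordinate $v$ with $f_v(x)\neq x_v$. Richard \cite{R18} sharpened both bounds of Theorem~\ref{thm:classic} by discarding positive cycles that are neutralized by negative ones.

\medskip
Each of the two bounds has a drawback. By the Gilbert bound, $A(n,g^+)=2^{n-o(n)}$ whenever $g^+=o(n)$. The number $\tau^+$ is NP-hard to compute, and it is not clear how it relates to the number of positive cycles that can act independently. Relating fixed points to packings of cycles is the subject of \cite{ARS17}; see also the survey \cite{R19}.

\begin{question}\label{question}
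How small must $\tau^+$ be if $G$ has no large packing of positive cycles, or no short positive cycle? Can a small positive feedback vertex set be found efficiently?
\end{question}

Packings of disjoint cycles cannot answer this question, since $\tau^+$ can be arbitrarily large when no two positive cycles are disjoint \cite{GKKW24}. A {\bf fractional packing} gives a non-negative weight to each positive cycle, so that the cycles through any one vertex have total weight at most one. Let $\fr$ be the largest total weight of a fractional packing. If $G$ has a positive cycle, then
\[
1\leq\fr\leq\tau^+\qquad\text{and}\qquad \fr\leq n/g^+.
\]
For real $k\geq1$ we put
\[
\Phi(k)=k\,\ln(4k)\,\ln\ln(4k).
\]
When all arcs are positive, Question~\ref{question} is answered by a theorem of Seymour.

\begin{theorem}[\cite{S95}]\label{thm:seymour}
If $G$ has a cycle and only positive arcs, then $\tau^+=O(\Phi(\fr))$.
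\end{theorem}

Even, Naor, Schieber and Sudan \cite{ENSS98} made this theorem algorithmic. When all arcs are negative, the positive cycles are the cycles of even length, and subdividing the positive arcs reduces the general case to this one. Even directed cycles are much harder to handle. Detecting one in polynomial time was a long-standing problem, solved by Robertson, Seymour and Thomas \cite{RST99} and by McCuaig \cite{M04}. The closest earlier result to ours is due to Gorsky, Kawarabayashi, Kreutzer and Wiederrecht; that line of work is continued in \cite{G24}.

\begin{theorem}[\cite{GKKW24}]\label{thm:gkkw}
There is a computable function $h$ such that, for every integer $k$, either $G$ has $k$ positive cycles with no vertex in more than four of them, or $\tau^+\leq h(k)$.
\end{theorem}

This bounds $\tau^+$ by some function of $\fr$, and it comes with an algorithm that is polynomial for fixed $k$. To our knowledge, neither a polynomial bound on $\tau^+$ in terms of $\fr$ nor a polylogarithmic approximation of $\tau^+$ in polynomial time was known. We prove that signs cost only a constant factor in Seymour's bound and in the corresponding algorithm.

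\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that $\tau^+\leq c\,\Phi(\fr)$ for every signed digraph with a positive cycle.
\end{theorem}

\begin{theorem}\label{thm:algo}
There is a deterministic polynomial-time algorithm that, given a signed digraph with a positive cycle, finds a positive feedback vertex set of size $O(\Phi(\fr))$, and thus of size $O(\Phi(\tau^+))$.
\end{theorem}

Theorem~\ref{thm:main} is optimal up to the iterated logarithm, since $\tau^+$ can be of order $\fr\log\fr$ even when all arcs are positive \cite{S95}. Together with the bound $2^{\tau^+}$, it gives the following.

\begin{corollary}\label{cor:fix}
If $G$ has a positive cycle, then the number of asynchronous attractors of $f$, and in particular its number of fixed points, is at most
\[
2^{c\,\Phi(\fr)}\leq 2^{c\,\Phi(n/g^+)}.
\]
\end{corollary}

\begin{remark}
The last bound is $2^{o(n)}$ as soon as $g^+$ grows faster than $\log n\log\log n$. For $g^+=\sqrt n$ its exponent is $n^{1/2+o(1)}$, while the exponent of $A(n,g^+)$ is $n-o(n)$.
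\end{remark}

\begin{example}\label{ex:torus}
The exponents in Corollary~\ref{cor:fix} are optimal up to the square of the iterated logarithm. This is shown by the strong powers of cycles of Gadouleau and Riis \cite{GR11}. For $t\geq4$, index the components by $\mathbb Z_t^t$ and let $f_v(x)$ be the sum modulo $2$ of the $x_{v-e}$ over all non-zero $e\in\B^t$. Then $g^+=t$ and $\fr=n/g^+=k$, where $k=t^{t-1}$. The fixed points form the kernel of the $t$-th tensor power of a $t\times t$ matrix of rank $t-1$ over $\mathbb F_2$. This kernel has dimension $t^t-(t-1)^t\geq kt/2\geq k\ln k/(2\ln\ln k)$.
\end{example}

The proof of Theorem~\ref{thm:seymour} uses the fact that a digraph with a cycle, but no short cycle, has two vertices far apart. This fails for positive cycles, because a positive closed walk may consist of two negative cycles.

\begin{example}
Take a long cycle of positive arcs. Add a vertex with a positive arc to, and a negative arc from, every vertex of the cycle. The diameter is two, and yet the long cycle is the only positive cycle.
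\end{example}

Here all the shortcuts share a vertex. Our key result says that a constant number of \emph{disjoint} shortcuts always suffices to shorten a positive cycle, whatever their signs and however they meet the cycle. No attempt was made to optimize the constants. Throughout the paper,
\[
r=30,\qquad b=8r^2,\qquad m=4b,\qquad L=m+3.
\]

\begin{theorem}\label{thm:shortcut}
Let $C$ be a positive cycle of $G$, and let $I_1,\dots,I_L$ be consecutive disjoint subpaths of $C$ covering its vertices. Let $U$ be a subgraph of $G$ that contains, for each ordered pair $i\neq j$, a family of $r$ disjoint paths from $I_i$ to $I_j$. Then, for some $i$, there is a positive cycle in $U\cup(C\setminus E(I_i))$.
\end{theorem}

To prove it, we add the arcs of $C$ to $U$ one by one until a positive cycle appears. It remains to reroute a path, keeping its sign, in a digraph whose cycles are all negative. Such a path is a matching that misses two vertices in a Pfaffian bipartite graph. We show that, once a bounded number of its edges are frozen, its sign can be changed either inside a small region or through a function that is multiplicative on closed walks. The only deep ingredient is the structure theorem of \cite{RST99,M04}. In particular we use neither directed treewidth nor Theorem~\ref{thm:gkkw}.

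\medskip
Section~\ref{sec:prelim} fixes the notation and recalls the results we need. Section~\ref{sec:matching} proves the freezing statement, and Section~\ref{sec:reroute} deduces Theorem~\ref{thm:shortcut}. Theorems~\ref{thm:main} and \ref{thm:algo} are proved in Sections~\ref{sec:upper} and \ref{sec:algo}. Section~\ref{sec:conclusion} lists open problems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $V(H)$ and $E(H)$ for the sets of vertices and of arcs or edges of $H$, and $H[X]$ for the subgraph induced by $X$. Paths and cycles have no repeated vertex, and in a digraph they are directed. A path may consist of one vertex. \emph{Disjoint} means vertex-disjoint. An edge \emph{leaves} a set if it has exactly one end in it.

\medskip
Bipartite graphs are simple, and their vertices are colored black and white. A set is \emph{balanced} if it has equally many vertices of each color. Fix a linear order on the vertices of a bipartite graph $B$. The \emph{word} of a matching $N=\{x_1y_1,\dots,x_ky_k\}$, with the $x_i$ black, is $x_1y_1\cdots x_ky_k$. Let $\sgn(N)$ be the sign of the permutation that sorts this word. It does not depend on the order in which the edges are listed.

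A \emph{signing} is a map $s:E(B)\to\{-1,1\}$, extended to sets of edges and to walks by taking products. For a matching $N$ and a cycle $A$ of length $2k$, put
\[
\sigma(N)=\sgn(N)\,s(N),\qquad \theta(A)=(-1)^{k-1}s(A).
\]
Exchanging the edges of a matching along an alternating cycle of length $2k$ permutes $k$ white letters cyclically. Hence, if two matchings $N$ and $N'$ cover the same vertices, then
\begin{equation}\label{eq:sigma}
\sigma(N)\,\sigma(N')=\prod_{A\text{ a cycle of }N\triangle N'}\theta(A).
\end{equation}
The signing is {\bf Pfaffian} if $\sigma$ is constant on the perfect matchings, and $B$ is Pfaffian if it has such a signing. This is equivalent to having a Pfaffian orientation: direct an edge from black to white if and only if its sign is $1$. If $B$ is Pfaffian, then so are its spanning subgraphs, and so is $B\setminus Y$ whenever $B[Y]$ has a perfect matching.

\begin{theorem}[Kasteleyn \cite{K67}; see {\cite[Section 8.3]{LP86}}]\label{thm:kasteleyn}
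Every plane bipartite graph has a signing such that $\theta(A)=1$ for every cycle $A$ with an even number of vertices inside. Such a signing is Pfaffian.
\end{theorem}

A cycle $A$ of $B$ is \emph{central} if $B\setminus V(A)$ has a perfect matching. A \emph{brace} is a bipartite graph in which every matching of size at most two extends to a perfect matching. Suppose that the intersection of two graphs is a $4$-cycle that is central in their union, and that each graph has a vertex outside this cycle. A \emph{$4$-sum} of the two graphs is obtained from their union by deleting some, possibly none, of the edges of the cycle.

\begin{theorem}[{\cite[(1.3)]{RST99}}; see also \cite{M04}]\label{thm:rst}
A Pfaffian brace is either the Heawood graph, which has $14$ vertices, or is obtained from planar braces by repeated $4$-sums.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Matching results}\label{sec:matching}
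%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A bipartite graph $B$ with at least one edge is \emph{elementary} if it is connected and each edge lies in a perfect matching. A set $S$ of vertices of such a graph is a {\bf shore} if the following two conditions hold:
\begin{itemize}
\item one color, called the color of $S$, occurs in $S$ exactly once more than the other;
\item for every edge leaving $S$, the end in $S$ has the color of $S$.
\end{itemize}
Shores are the sides of the tight cuts of matching theory \cite{L87}. Singletons are shores, and the complement of a shore is a shore. A matching that covers a shore has exactly one edge leaving it. A matching that misses only two vertices of $B$, necessarily of opposite colors, has at most two edges leaving it.

A set is {\bf thin} if there are at most four shores such that every edge leaving the set leaves one of them. When $m$ vertices of $B$ are marked, a set is {\bf light} if it contains at most $m/2$ marked vertices.

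Deleting two vertices from a Pfaffian graph may destroy the Pfaffian property. The main result of this section confines the damage to light thin sets.

\begin{theorem}\label{thm:freeze}
Let $B$ be an elementary Pfaffian bipartite graph with $m$ marked vertices, and let $M$ be a matching that misses exactly two vertices. There is a set $M^*\subseteq M$ of at most $28$ edges with the following property. Let $Y$ consist of the two missed vertices and the ends of the edges of $M^*$. Then $V(B)\setminus Y$ has a partition such that
\begin{itemize}
\item[$(i)$] no perfect matching of $B\setminus Y$ has an edge between two parts;
\item[$(ii)$] each part induces a Pfaffian graph or is contained in a light thin set.
\end{itemize}
\end{theorem}

Let $\Pi$ be a partition of $V(B)$ into shores. We denote by $B/\Pi$ the simple graph obtained by identifying each shore to a vertex. The colors of the shores make it bipartite. The first lemma is a variant of the known fact that tight cuts respect the Pfaffian property \cite{LR91,VY89}.

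\begin{lemma}\label{lem:contract}
If $B$ is elementary and Pfaffian, then so is $B/\Pi$. If moreover $W\subseteq\Pi$ and $(B/\Pi)[W]$ is Pfaffian, then $B[\bigcup W]$ is Pfaffian.
\end{lemma}

\begin{proof}[{\bf Proof}]
Perfect matchings of $B$ project to perfect matchings of $B/\Pi$, so $B/\Pi$ is elementary. Let $s$ be a Pfaffian signing of $B$. Order $V(B)$ so that the members of $\Pi$ are intervals, and order $\Pi$ accordingly.

Let $z\in S\in\Pi$ be an end of an edge leaving $S$. A perfect matching containing this edge contains a perfect matching $N_z$ of $B[S\setminus z]$. Let $\eta(z)$ be $s(N_z)$ times the sign of the permutation that sorts the letter $z$ followed by the word of $N_z$. Any other perfect matching of $B[S\setminus z]$ can be substituted for $N_z$ in that perfect matching of $B$. By (\ref{eq:sigma}), it gives the same value of $\eta(z)$.

Let $N$ be a perfect matching of $B[\bigcup W]$. Let $N^\circ$ be its set of edges between different members of $\Pi$, and let $\bar N$ be the corresponding perfect matching of $(B/\Pi)[W]$. In the word of $N^\circ$, insert after each letter $z$ the word of the edges of $N$ inside the shore of $z$. The result has sign $\sgn(N)$, because the inserted words have even length. It consists of one block of odd length for each shore. Sorting inside the blocks, and then sorting the blocks, gives
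\begin{equation}\label{eq:contract}
\sgn(N)\,s(N)=\sgn(\bar N)\prod_{zz'\in N^\circ}s(zz')\,\eta(z)\,\eta(z').
\end{equation}

For each edge of $B/\Pi$, choose a representative $zz'$ in $B$, and give the edge the sign $s(zz')\eta(z)\eta(z')$. Every perfect matching of $B/\Pi$ lifts to a perfect matching of $B$ that uses the representatives. By (\ref{eq:contract}) with $W=\Pi$, this signing is Pfaffian.

If $(B/\Pi)[W]$ has a Pfaffian signing $\bar s$, then $\sgn(\bar N)$ is a constant times $\bar s(\bar N)$. Then (\ref{eq:contract}) expresses $\sgn(N)$ as a constant times a product, over the edges of $N$, of signs that depend only on the edge. So $B[\bigcup W]$ is Pfaffian.
\end{proof}

A \emph{tile} is a plane bipartite graph in which every $4$-cycle is central and has no vertex on one of its two sides. A \emph{tiling} of a bipartite graph is a tree-decomposition in which each bag induces a graph that can be drawn as a tile, and any two adjacent bags meet in the vertex set of a $4$-cycle.

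\begin{lemma}\label{lem:tiling}
A Pfaffian brace with more than $14$ vertices is a spanning subgraph of a bipartite graph that has a tiling.
\end{lemma}

\begin{proof}[{\bf Proof}]
\emph{A tile contains no $K_{2,3}$.} Such a subgraph would cut the plane into three regions bounded by $4$-cycles, with $n_1$, $n_2$ and $n_3$ vertices in their interiors. A central cycle has an even number of vertices on each side. So $n_2$, $n_3$ and $n_2+n_3+1$ would all be even.

\emph{In a graph with a tiling, every $4$-cycle lies in a bag.} Otherwise, by the Helly property of subtrees, two vertices $y,y'$ of the cycle lie in no common bag. They are opposite on the cycle. Among the bags containing $y$, take the one nearest to those containing $y'$. Let $R$ be its intersection with the next bag in that direction. Then $R$ contains neither $y$ nor $y'$ and separates them, so it contains their common neighbors. Hence $R\cup\{y\}$ induces a $K_{2,3}$ in a tile, a contradiction.

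Consequently, if two graphs with tilings intersect in a $4$-cycle, then their union has a tiling: join the two trees at bags containing this cycle. By Theorem~\ref{thm:rst}, it remains to find a tiling of each planar brace.

All $4$-cycles of a brace are central. We show by induction on the number of vertices that every plane bipartite graph $P$ whose $4$-cycles are central has a tiling. If $P$ is not a tile, then some $4$-cycle, with vertex set $R$, has non-empty sets $K_1$ and $K_2$ of vertices on its two sides. Both sets are balanced. Put $P_i=P[K_i\cup R]$. Let $A$ be a $4$-cycle of $P_1$, and take a perfect matching of $P\setminus V(A)$. Its edges meeting $K_2$ cover $K_2$ and a balanced subset of $R$. Replacing them by a perfect matching of this subset shows that $A$ is central in $P_1$. The same argument applies to $P_2$. So $P_1$ and $P_2$ have tilings, and so does $P$.
\end{proof}

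Let $T$ be a bag of a tiling. Each component of the tree minus $T$ defines a \emph{branch} at $T$, which is the set of vertices that occur in its bags but not in $T$. Distinct branches are disjoint and have no edge between them. All edges leaving a branch go to the $4$-cycle that $T$ shares with the adjacent bag of that component. We call this cycle the \emph{rim} of the branch.

\begin{lemma}\label{lem:branches}
Let $T$ be a bag of a tiling of $B^+$. If $W$ is the union of a subset of $T$ and of some branches at $T$, then $B^+[W]$ is Pfaffian.
\end{lemma}

\begin{proof}[{\bf Proof}]
We may assume that $B^+[W]$ has a perfect matching. Root the tree at $T$ and discard the subtrees of the branches that were not chosen. For each remaining non-root bag $P$, let $R_P$ be its intersection with its parent, and put $K_P=P\setminus R_P$. Since $4$-cycles are central in tiles, $B^+[K_P]$ has a perfect matching $N_P$. The sets $K_P$ and $W\cap T$ partition $W$, so $|W\cap T|$ is even.

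Apply Theorem~\ref{thm:kasteleyn} to $B^+[W\cap T]$ and to each non-root tile. Every $4$-cycle of these graphs has $\theta=1$. Indeed, in a non-root tile it is central, and in $B^+[W\cap T]$ it encloses $0$ or $|W\cap T|-4$ vertices. Negating all the edges at a vertex preserves $\theta$. Such operations transform any signing of a forest into any other, and any signing of a $4$-cycle into any other with the same product. Working away from the root, we can therefore make all the signings agree on the edges of $B^+[W]$ that they share. This defines a signing of $B^+[W]$.

Let $N$ be a perfect matching of $B^+[W]$. We modify it without changing $\sigma(N)$ until it contains every $N_P$, treating children before parents. When $P$ is treated, the edges of $N$ meeting $K_P$ lie in $P$. They cover $K_P\cup R'$, where $R'$ is a balanced subset of $R_P$. Replace them by $N_P$ and a perfect matching of $R'$. Adding one and the same perfect matching of $R_P\setminus R'$ to the old edges and to the new edges gives two perfect matchings of the tile $P$. Its signing is Pfaffian, so by (\ref{eq:sigma}) the replacement preserves $\sigma(N)$.

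At the end, $N$ consists of all the $N_P$ and of a perfect matching of $B^+[W\cap T]$. By (\ref{eq:sigma}), $\sigma$ is constant on the matchings of this form.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:freeze}}]
We call the edges of $M^*$ \emph{frozen}, and we say that a shore $S$ is \emph{sealed} if all the edges of $M$ leaving it are frozen. In that case $S\setminus Y$ is balanced. Its vertices that do not have the color of $S$ have all their neighbors in $S$. Hence
\begin{equation}\label{eq:sealed}
\text{\em no perfect matching of $B\setminus Y$ has an edge leaving a sealed shore.}
\end{equation}

Let $\Pi$ be a partition of $V(B)$ into as few light shores as possible. It exists because singletons are light. If $|\Pi|\leq14$, freeze the at most $14$ edges of $M$ between members of $\Pi$, and take as parts the sets $S\setminus Y$ with $S\in\Pi$. So assume that $|\Pi|>14$.

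By Lemma~\ref{lem:contract}, $B/\Pi$ is elementary and Pfaffian. We claim that it is a brace. Suppose that two disjoint edges lie in no common perfect matching. By Hall's theorem, some set $X$ of black vertices, with $1\leq|X|\leq|\Pi|/2-2$, has at most $|X|+1$ neighbors. It has exactly that many, because $B/\Pi$ is elementary. So $X$ and its neighbors form a shore of $B/\Pi$. This shore and its complement each have at least three vertices. They correspond to two complementary shores of $B$, one of which is light. This contradicts the choice of $\Pi$ and proves the claim.

By Lemma~\ref{lem:tiling}, $B/\Pi$ is a spanning subgraph of a graph $B^+$ with a tiling. Call a subset of $\Pi$ light if its union is light. Each edge of the tree splits the vertices outside the corresponding $4$-cycle into two sets, at least one of which is light. If one is not light, direct the edge towards it. Some bag $T$ has no outgoing edge, and all the branches at $T$ are then light.

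A member of $\Pi$ is \emph{deficient} if it contains a vertex missed by $M$. It is \emph{exceptional} if it is deficient or is joined to a deficient member by an edge of $M$. There are at most six exceptional members. A branch at $T$ is \emph{bad} if it contains one of them. Freeze every edge of $M$ that leaves a deficient member or a member of the rim of a bad branch. A non-deficient member is left by exactly one edge of $M$. Therefore $|M^*|\leq4+6\cdot4=28$, and all exceptional members are sealed.

Let $W$ be the set of members of $\Pi$ that are not exceptional, do not belong to a bad branch, and are not joined by an edge of $M$ to a member of a bad branch. Then $M$ contains a perfect matching of $B[\bigcup W]$. Moreover, $W$ is the union of a subset of $T$ and of all the branches that are not bad. We take as parts the following sets, with the vertices of $Y$ removed:
\begin{itemize}
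\item the set $\bigcup W$;
\item the union of each bad branch;
\item each remaining member of $\Pi$.
\end{itemize}
A remaining member is exceptional or lies on the rim of a bad branch, so it is sealed. An edge leaving a bad branch leaves a member of its rim, which is also sealed. Thus $(i)$ follows from (\ref{eq:sealed}).

The sets of the second and third kinds are light and thin. By Lemma~\ref{lem:branches}, $B^+[W]$ is Pfaffian, and so is its spanning subgraph $(B/\Pi)[W]$. By Lemma~\ref{lem:contract}, $B[\bigcup W]$ is Pfaffian. Its vertices in $Y$ are perfectly matched by frozen edges, so it stays Pfaffian when they are removed. This proves $(ii)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rerouting results}\label{sec:reroute}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The two lemmas of this section share the following setting.
\begin{itemize}
\item $H$ is a strongly connected signed digraph with no positive cycle.
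\item $J_1,\dots,J_m$ are consecutive disjoint subpaths of a path of $H$, and they cover its vertices.
\item $F_i\subseteq E(J_i)$ for each $i$.
\item For each ordered pair $i\neq j$, there are $r$ disjoint paths from $J_i$ to $J_j$ in $H\setminus(F_1\cup\dots\cup F_m)$.
\end{itemize}
The {\bf cost} of a set of arcs is the number of sets $F_i$ that it meets. Our aim is to replace any path by one of cost less than $m$ with the same ends and the same sign. Loops play no role in this, so we delete them. There are no parallel arcs of opposite signs, since one of the two would lie on a positive cycle.

\medskip
We use the usual correspondence between digraphs and bipartite graphs \cite{VY89,RST99}. Let $B$ have a white vertex $v^{\rm in}$ and a black vertex $v^{\rm out}$ for each vertex $v$ of $H$, joined by an \emph{idle} edge of sign $1$. For each arc $uv$, it has an edge $u^{\rm out}v^{\rm in}$ of sign $-\sign(uv)$, which we identify with the arc. Thus sets of edges of $B$ have a cost too.

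A perfect matching of $B$ consists of disjoint cycles of $H$ and of the idle edges at all the other vertices. So $B$ is elementary. A cycle $C$ of $H$, together with the idle edges at its vertices, forms a cycle $A$ of $B$ with
\begin{equation}\label{eq:theta}
\theta(A)=-\sign(C).
\end{equation}
By (\ref{eq:sigma}), our signing $s$ is Pfaffian.

\begin{lemma}\label{lem:cheap}
If $|Y|\leq2r$ and $B\setminus Y$ has a perfect matching, then it has one of cost at most $b$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Call $v$ a \emph{source} if $v^{\rm in}\in Y$ and a \emph{sink} if $v^{\rm out}\in Y$. There are $k=|Y|/2\leq r$ of each. A perfect matching of $B\setminus Y$ contains $k$ disjoint paths of $H$ from the sources to the sinks. Conversely, any $k$ such paths extend to a perfect matching of $B\setminus Y$ by idle edges.

Take $k$ such paths. For each of them, say $P$, we select some of the $J_i$. If $P$ meets at most $2r$ of the $J_i$, select those. Otherwise, let $P'$ and $P''$ be the shortest initial and final subpaths of $P$ that meet $2r$ of the $J_i$. Select every $J_i$ met by $P'$, together with $J_{i+1}$ if $i<m$. Select every $J_j$ met by $P''$, together with $J_{j-1}$ if $j>1$. In total, at most $8r^2=b$ of the $J_i$ are selected. Let $H'$ be obtained from $H$ by deleting $F_i$ for every unselected $J_i$. By Menger's theorem, it suffices to show that $H'\setminus Z$ has a path from a source to a sink whenever $Z$ is a set of fewer than $k$ vertices.

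One of the $k$ paths, say $P$, avoids $Z$. If it meets at most $2r$ of the $J_i$, then it lies in $H'$ and we are done. Otherwise, $P'$ and $P''$ lie in $H'\setminus Z$. There are at most $2(r-1)$ indices $i<m$ for which $J_i\cup J_{i+1}$ meets $Z$. So $P'$ meets some $J_i$ with $i<m$ such that $J_i\cup J_{i+1}$ avoids $Z$. In $H'\setminus Z$, the first vertex of $P$ then reaches every vertex of $J_{i+1}$. Symmetrically, for some $j>1$, every vertex of $J_{j-1}$ reaches the last vertex of $P$. If $i+1=j-1$ we are done. Otherwise, $H'$ has $r$ disjoint paths from $J_{i+1}$ to $J_{j-1}$, and one of them avoids $Z$.
\end{proof}

\begin{lemma}\label{lem:path}
For every path $P$ of $H$, there is a path of cost less than $m$ with the same first vertex, the same last vertex and the same sign.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $P$ go from $v$ to $u$. We may assume that $v\neq u$. Let $M$ consist of $P$ and of the idle edges at the vertices outside $P$. This matching misses exactly $v^{\rm in}$ and $u^{\rm out}$. Any matching $M'$ that misses exactly these two vertices consists of a path $P'$ from $v$ to $u$, some negative cycles, and idle edges. We have
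\[
\sigma(M)\,\sigma(M')=\sign(P)\,\sign(P').
\]
To see this, add a new positive arc from $u$ to $v$ to both matchings, and compare each with the matching of all idle edges, using (\ref{eq:sigma}) and (\ref{eq:theta}).

Let $\hat J_i$ be the path of $B$ formed by the arcs of $J_i$ and the idle edges at its vertices. Mark one vertex of each $\hat J_i$, and apply Theorem~\ref{thm:freeze} to obtain $M^*$, $Y$ and a partition. Note that $|Y|\leq58=2r-2$. We shall find a perfect matching $N$ of $B\setminus Y$ such that
\begin{equation}\label{eq:goal}
\sigma(N)=\sigma(M\setminus M^*)\quad\text{and}\quad N\text{ has cost at most }3b+12.
\end{equation}
Then $M'=N\cup M^*$ satisfies $\sigma(M')=\sigma(M)$ by (\ref{eq:sigma}), and its cost is at most $3b+40<m$. The path $P'$ contained in $M'$ is then as required.

By Lemma~\ref{lem:cheap}, $B\setminus Y$ has a perfect matching $N_0$ of cost at most $b$. We may assume that $\sigma(N_0)\neq\sigma(M\setminus M^*)$. By (\ref{eq:sigma}), there is an $N_0$-alternating cycle $A$ in $B\setminus Y$ with $\theta(A)=-1$. Every edge of an alternating cycle lies in a perfect matching, so $A$ lies in one part $K$ of the partition.

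\medskip
\emph{Case 1: $K$ is contained in a light thin set $S$.} The $\hat J_i$ are subpaths of a single path $\hat J$ of $B$, which traverses its idle edges from white to black and its other edges from black to white. Exactly one idle edge leaves a given shore. The non-idle edges of $\hat J$ that leave this shore all cross its boundary in the same direction. Since crossings alternate in direction, at most three edges of $\hat J$ leave the shore. Hence at most twelve edges of $\hat J$ leave $S$. At most $m/2$ of the $\hat J_i$ are contained in $S$, so $S$ meets at most $2b+12$ of them. Therefore $N=N_0\triangle A$ satisfies (\ref{eq:goal}).

\medskip
\emph{Case 2: $B[K]$ has a Pfaffian signing $s'$.} Put $\lambda=ss'$. Since $N_0$ contains a perfect matching of $B[K]$, we have $\theta(A')=\lambda(A')$ for every $N_0$-alternating cycle $A'$ of $B[K]$.

Orient $B\setminus Y$ by directing the edges of $N_0$ from white to black, and the other edges from black to white. The directed cycles are then the $N_0$-alternating cycles. Let $D$ be the strong component containing $A$. Every edge of $D$ lies on a directed cycle, so $V(D)\subseteq K$. We claim that
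\begin{quote}
\emph{from any vertex of $D$ to any other, there is a directed walk in $D$ whose edges outside $N_0$ have cost at most $b+2$.}
\end{quote}
Let $y$ be a white vertex and $x$ a black vertex of $D$. Exchanging the edges of $N_0$ along a directed path from $y$ to $x$ gives a perfect matching of $B\setminus(Y\cup\{x,y\})$. By Lemma~\ref{lem:cheap}, this graph has a perfect matching $N_1$ of cost at most $b$. The component of $N_0\triangle N_1$ containing $y$ is a directed path from $y$ to $x$. It lies in $D$ because its ends do. For the other combinations of colors, add an edge of $D$ at one or both ends. This proves the claim.

Fix a vertex $o$ of $D$. For each vertex $z$ of $D$, choose walks $P_z$ from $o$ to $z$ and $Q_z$ from $z$ to $o$ as in the claim. Consider the closed walks $P_zQ_z$, for the vertices $z$ of $D$, and $P_z\,zz'\,Q_{z'}$, for the directed edges $zz'$ of $D$. If $\lambda$ were $1$ on all of them, then $\lambda(zz')=\lambda(P_z)\lambda(P_{z'})$ would hold for every edge of $D$, which would give $\lambda(A)=1$. So $\lambda$ is $-1$ on one of these closed walks, and hence on some directed cycle $A'$ contained in it. Then $\theta(A')=-1$, and $N=N_0\triangle A'$ has cost at most $b+2(b+2)+1$. So $N$ satisfies (\ref{eq:goal}).
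\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:shortcut}}]
Start with the subgraph formed by $U$, the vertices of $C$, and the subpath of $C$ from the first vertex of $I_1$ to the last vertex of $I_{L-1}$. If it has a positive cycle, take $i=L$. Otherwise, add the missing arcs of $C$ one at a time until a positive cycle $C'$ appears. Let $a$ be the last arc added, and let $G'$ be the subgraph just before this step. Then $G'$ has no positive cycle, and $C'\setminus a$ is a path of $G'$.

Since $U$ has a path from $I_{L-1}$ to $I_1$, the paths $I_2,\dots,I_{L-2}$ lie in one strong component $H$ of $G'$. For $1\leq i\leq m$, put $J_i=I_{i+1}$ and $F_i=E(J_i)\setminus E(U)$. A path of $U$ between two of the $J_i$ lies in $H$, so we are in the setting of this section.

If $C'$ avoids $H$, then it avoids every $F_i$. Otherwise, $C'\setminus a$ meets $H$ in a single subpath, because a path cannot return to a strong component that it has left. Replace this subpath by the one given by Lemma~\ref{lem:path}. The other vertices of $C'$ are outside $H$, so the result is a positive cycle, and it avoids some $F_i$. In both cases, there is a positive cycle in $U\cup(C\setminus E(I_{i+1}))$ for some $i$.
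\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper bounds}\label{sec:upper}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Weights are now placed on vertices, and the weight of a set or subgraph is the sum of the weights of its vertices. By linear programming duality, $\fr$ is the least total weight of a non-negative weighting under which every positive cycle has weight at least one. So Theorem~\ref{thm:main} is equivalent to the following statement.

\begin{theorem}\label{thm:round}
Let $k\geq1$, and let $w$ be a non-negative weighting of $G$ of total weight at most $k$. If every positive cycle has weight at least one, then $\tau^+\leq c\,\Phi(k)$, where $c$ is an absolute constant.
\end{theorem}

In the next two lemmas, $H$ is a signed digraph with vertex set $V$ and a weighting $\omega:V\to[0,1]$. A {\bf barrier} is a triple $(X,Y,z)$ with the following properties:
\begin{itemize}
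\item $X$ and $Y$ are disjoint subsets of $V$, with $\omega(X)\geq1$ and $\omega(Y)\geq1$;
\item $z$ is a non-negative weighting with $z(V)\leq r$;
\item $\omega(P)+z(P)\geq1$ for every path $P$ from $X$ to $Y$.
\end{itemize}
Put $\kappa=L(rL^2+4)$.

\begin{lemma}\label{lem:shorten}
Let $C$ be a positive cycle of $H$ with $\omega(C)\geq\kappa$. Then $H$ has a barrier, or a positive cycle of weight at most $\omega(C)-1$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Since no vertex has weight more than one, we can cut $C$ greedily into consecutive disjoint subpaths $I_1,\dots,I_L$ that cover its vertices, each of weight at least $rL^2+3$.

For $i\neq j$, consider the following linear program, with a variable $y_P\geq0$ for each path $P$ from $I_i$ to $I_j$:
\[
\text{maximize }\sum_P(1-\omega(P))\,y_P\quad\text{subject to}\quad\sum_{P\ni v}y_P\leq1\text{ for all }v\in V.
\]
After splitting the vertices, this is a minimum-cost flow problem with integer capacities; the cycles of a flow can be discarded because $\omega\geq0$. So the optimum is attained by a family of disjoint paths, each of weight less than one. If this family has fewer than $r$ members, then the optimum is less than $r$. An optimal dual solution $z$ then gives a barrier $(V(I_i),V(I_j),z)$.

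Otherwise, for each pair $i\neq j$ we have $r$ disjoint paths from $I_i$ to $I_j$, each of weight less than one. The union $U$ of all these paths has weight at most $rL^2$. Theorem~\ref{thm:shortcut} gives a positive cycle in $U\cup(C\setminus E(I_i))$ for some $i$. This cycle can contain an internal vertex of $I_i$ only if that vertex is in $U$. So its weight is at most $\omega(U)+\omega(C)-(\omega(I_i)-2)\leq\omega(C)-1$.
\end{proof}

The next lemma is Seymour's region-growing argument \cite{S95}, adapted to absorb the extra weighting $z$.

\begin{lemma}\label{lem:cut}
Suppose that $\mu=\omega(V)\geq3$ and $\Lambda\geq r+3+2\ln\ln\mu$. Put $\varphi(x)=\Lambda x\ln x$ for $x\geq1$, and $\varphi(x)=0$ for $0\leq x\leq1$. If $H$ has a barrier, then $V$ is the disjoint union of sets $S,Z,T$ such that $S\neq V$, $T\neq V$, no arc goes from $S$ to $T$, and
\[
|Z|+\varphi(\omega(S))+\varphi(\omega(T))\leq\varphi(\mu)-\tfrac14.
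\]
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $(X,Y,z)$ be a barrier. Let $d(v)$ be the least $(\omega+z)$-weight of a path from $X$ to $v$, not counting $v$ itself, with $d(v)=\infty$ if there is no such path. For $0<t<1$, put
\[
S_t=\{v:d(v)+\omega(v)+z(v)<t\},\qquad T_t=\{v:d(v)\geq t\},\qquad Z_t=V\setminus(S_t\cup T_t).
\]
No arc goes from $S_t$ to $T_t$. Moreover, $S_t$ avoids $Y$ and $T_t$ avoids $X$, so both have weight at most $\mu-1$. Define the continuous, non-decreasing, piecewise linear functions
\[
\beta(t)=\sum_{v\in V}\min\bigl(\omega(v),\max(0,t-d(v))\bigr),\qquad
\alpha(t)=\min\bigl(\mu-1,\max(1,\beta(t))\bigr).
\]
We have $\omega(S_t)\leq\beta(t)\leq\mu-\omega(T_t)$, and hence
\begin{equation}\label{eq:alpha}
\omega(S_t)\leq\alpha(t),\qquad\omega(T_t)\leq\mu-\alpha(t).
\end{equation}
For almost all $t$, we have $|Z_t|\geq\beta'(t)\geq\alpha'(t)\geq0$. A vertex $v$ contributes to $|Z_t|-\beta'(t)$ only on an interval of length $z(v)$. The integral of $\beta'-\alpha'$ is at most $2$, since $0\leq\beta\leq\mu$. Thus
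\[
\int_0^1\bigl(|Z_t|-\alpha'(t)\bigr)\,dt\leq r+2.
\]

For $1\leq a\leq\mu-1$, let
\[
\psi(a)=a\ln\frac\mu a+(\mu-a)\ln\frac{\mu}{\mu-a}=\frac{\varphi(\mu)-\varphi(a)-\varphi(\mu-a)}{\Lambda}.
\]
This function is concave and symmetric about $\mu/2$, so $\psi(a)\geq\psi(1)\geq\ln\mu\geq1$. Therefore
\[
\int_0^1\frac{|Z_t|}{\psi(\alpha(t))}\,dt\leq r+2+2\int_1^{\mu/2}\frac{da}{a\ln(\mu/a)}
=r+2+2\ln\ln\mu-2\ln\ln2\leq\Lambda-\tfrac14.
\]
So $|Z_t|\leq\Lambda\psi(\alpha(t))-\frac14$ for some $t$. By (\ref{eq:alpha}) and the monotonicity of $\varphi$, the sets $S_t,Z_t,T_t$ are as required.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:round}}]
Put $\omega=\kappa w$, and delete the at most $\kappa k$ vertices with $\omega(v)>1$. Define $\varphi$ as in Lemma~\ref{lem:cut}, with $\Lambda=r+3+2\ln\ln(\kappa k)$. We show by induction on the number of vertices that every induced subgraph $H$ of the remaining digraph satisfies
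\[
\tau^+(H)\leq\varphi(\omega(H)).
\]
This is clear if $H$ has no positive cycle. Otherwise, take a positive cycle of $H$ of minimum weight. Its weight is at least $\kappa$, so $H$ has a barrier by Lemma~\ref{lem:shorten}. Since $3\leq\omega(H)\leq\kappa k$, Lemma~\ref{lem:cut} gives sets $S,Z,T$. Every cycle of $H\setminus Z$ lies in $H[S]$ or in $H[T]$. By induction,
\[
\tau^+(H)\leq|Z|+\varphi(\omega(S))+\varphi(\omega(T))\leq\varphi(\omega(H)).
\]
We conclude that $\tau^+(G)\leq\kappa k+\varphi(\kappa k)=O(\Phi(k))$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algorithmic results}\label{sec:algo}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The proof above used an optimal weighting and positive cycles of minimum weight. The algorithm needs neither. It only needs to find some positive cycle when one exists. Existence can be decided in deterministic polynomial time \cite{RST99,M04}, and a cycle is then found by deleting arcs for as long as a positive cycle remains.

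\begin{lemma}\label{lem:oracle}
Given $G$, an integer $k\geq1$ and a non-negative rational weighting $w$ of total weight $k$, one can find in polynomial time either a positive cycle $C$ with $w(C)<1$, or a positive feedback vertex set of size at most $c\,\Phi(k)$.
\end{lemma}

\begin{proof}[{\bf Proof}]
We follow the recursion in the proof of Theorem~\ref{thm:round}. If the current subgraph $H$ has no positive cycle, return the empty set. Otherwise, find a positive cycle $C$ of $H$. If $\omega(C)<\kappa$, stop the whole computation and output $C$.

If $\omega(C)\geq\kappa$, solve the flow problems in the proof of Lemma~\ref{lem:shorten} and their duals. This gives a barrier or the subgraph $U$. In the second case, search the $L$ subgraphs $U\cup(C\setminus E(I_i))$ for a positive cycle, and start again with that cycle. The weight of the cycle is at most $n$ and drops by at least one each time, so this happens at most $n$ times.

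Given a barrier, there are only $O(n)$ different triples $(S_t,Z_t,T_t)$. Choose one that satisfies $|Z_t|+\varphi(\omega(S_t))+\varphi(\omega(T_t))\leq\varphi(\omega(H))$. The slack of $\frac14$ in Lemma~\ref{lem:cut} allows this to be certified with approximate logarithms. Return $Z_t$ together with the sets found recursively in $H[S_t]$ and $H[T_t]$. Since $S_t$ and $T_t$ are disjoint proper subsets, there are $O(n)$ calls in all.
\end{proof}

The weighting is found by the multiplicative method for packing problems; see for instance \cite{GK07}.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:algo}}]
For $k=1,2,\dots$, run the following stage. Set $q(v)=1$ for every vertex $v$, and repeat the next step $p=4k\lceil\log_2(2n)\rceil$ times. Apply Lemma~\ref{lem:oracle} to the weighting $w=2kq/q(G)$, which has total weight $2k$. If the result is a positive feedback vertex set, output it and stop. If it is a cycle, record it and double $q$ on its vertices.

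Each recorded cycle multiplies $q(G)$ by less than $1+\frac1{2k}$. Suppose that stage $k$ records $p$ cycles. Then the number of them that contain a given vertex $v$ is
\[
\log_2q(v)\leq\log_2n+\frac{p}{2k\ln2}\leq\frac pk.
\]
Giving each recorded cycle the weight $k/p$ shows that $\fr\geq k$. So the algorithm stops at a stage $k\leq\fr+1\leq n+1$. Its output has size at most $c\,\Phi(2k)\leq c\,\Phi(4\fr)=O(\Phi(\fr))$. The number of steps and the sizes of the numbers involved are polynomial in $n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{thm:main} does not imply Theorem~\ref{thm:gkkw}, because our packings are fractional. The last proof shows that a value of $\tau^+$ above $c\,\Phi(2k)$ yields a list of $\Theta(k\log n)$ positive cycles, repetitions allowed, that uses each vertex $O(\log n)$ times. \emph{Does a value of $\tau^+$ polynomial in $k$ force $k$ positive cycles that use each vertex at most twice, or at least a bounded number of times?}

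\medskip
By Corollary~\ref{cor:fix} and disjoint unions of the networks of Example~\ref{ex:torus}, the largest number of fixed points of a network with $\fr\leq k$ is $2^{k(\log k)^{1+o(1)}}$. \emph{Is it $2^{\Theta(k\log k)}$?} In another direction, Richard \cite{R18} showed that $g^+$ can be replaced in the coding bound by the least length $\tilde g^+$ of a positive cycle without a special arc. \emph{Can the same be done in Corollary~\ref{cor:fix}?}

\medskip
Finally, our argument uses the fact that all vertices are equally expensive to delete, since each barrier is paid for with a bounded amount of extra weight. \emph{Is there a polylogarithmic approximation of the cheapest positive feedback vertex set when vertices have arbitrary prices?}

\end{document}
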